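\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for splittable Jordan homomorphisms]{A short proof of the decomposition theorem for splittable Jordan homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bre\v{s}ar proved that every splittable Jordan homomorphism between associative rings decomposes, on the commutator ideal, into a homomorphism and an antihomomorphism. We give a proof of a few lines that needs neither Jordan identities nor a description of the elements of the commutator ideal. It produces the decomposition on an ideal that contains the commutator ideal and can be strictly larger. We also give a Jordan automorphism of a reduced algebra that does not preserve the commutator ideal, which answers a question of Bre\v{s}ar.
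\end{abstract}

\maketitle

\section{Introduction}

A {\em Jordan homomorphism} between associative rings $R$ and $R'$ is an additive map $\varphi:R\to R'$ that preserves squares and products of the form $xyx$:
\begin{equation}\label{jordan}
\varphi(x^2)=\varphi(x)^2,\qquad \varphi(xyx)=\varphi(x)\varphi(y)\varphi(x)\qquad (x,y\in R).
\end{equation}
One would like to know when such a map is built from a homomorphism and an antihomomorphism. The classical answers are due to Hua \cite{Hua} for division rings, Jacobson and Rickart \cite{JR} for matrix rings, and Herstein \cite{Her} for prime rings. For a Jordan homomorphism onto a $2$-torsion free semiprime ring there may be no decomposition on the whole of $R$ \cite{BaxM}, although there is one on an essential ideal \cite{B1}. The survey \cite{BZ} describes further developments.

In \cite{B}, Bre\v{s}ar considered two ideals $V$ and $W$ of the subring generated by $\varphi(R)$, which measure how far $\varphi$ is from being a homomorphism and an antihomomorphism, respectively. He called $\varphi$ splittable if $V\cap W=\{0\}$. His main theorem \cite[Theorem 3.13]{B} says that a splittable $\varphi$ is the sum of a homomorphism and an antihomomorphism on the {\em commutator ideal} $K$, the ideal of $R$ generated by the elements $[x,y]=xy-yx$. The proof prescribes the two summands on elements $x[y,z]$. It then takes three computations with the Jordan triple product to show that they are well defined, to find their values on elements $[y,z]x$, and to check that they add up to $\varphi$. We know of no other proof of the full theorem.

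The work closest to ours is that of Cao Minh Nam \cite[Propositions 2.2 and 2.3]{Cao}, which treats the case $R=K$ for algebras over a field of characteristic not $2$. By passing to the quotient by $V+W$, it is shown there that $V+W$ is the whole subalgebra generated by $\varphi(R)$. The decomposition (modulo $V\cap W$) is then obtained by composing $\varphi$ with the two projections. For general $R$, that paper refers to \cite{B}.

Our summands are also the components of $\varphi$ in $W$ and $V$, so this idea should be credited to \cite{Cao}. In general, however, $\varphi(x)$ need not have such components, while the theorem asks for identities that involve every $x\in R$. We therefore work on the set $I$ of those elements whose images do have components. A single observation shows both that $I$ is an ideal and that the required identities hold. The commutator ideal enters only at the end, when we note that $I$ contains the commutators. In this way all three computations of \cite{B} disappear, and rings without unity need no separate attention.

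Section \ref{s2} recalls the terminology. The proof, which relies on no earlier result, is in Section \ref{s3}. Section \ref{s4} is a supplement: it determines the images of the two summands and answers the question with which \cite{B} ends.

\section{Sums and direct sums on an ideal}\label{s2}

Rings are associative. They need not be unital, and no assumption is made on torsion. Given a Jordan homomorphism $\varphi:R\to R'$, let $R'_\varphi$ be the subring of $R'$ generated by $\varphi(R)$. The following two notions are those of \cite[Definitions 2.3 and 2.5]{B}.

\begin{definition}\label{d1}
Let $I$ be an ideal of $R$. We call $\varphi$ the {\em sum of a homomorphism and an antihomomorphism on $I$} if a homomorphism $\varphi_1:I\to R'_\varphi$ and an antihomomorphism $\varphi_2:I\to R'_\varphi$ can be chosen so that, for all $u\in I$ and $x\in R$,
\begin{enumerate}
\item[(a)] $\varphi(u)=\varphi_1(u)+\varphi_2(u)$;
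\item[(b)] $\varphi_1(I)\subseteq J_1$ and $\varphi_2(I)\subseteq J_2$ for some ideals $J_1,J_2$ of $R'_\varphi$ with $J_1\cap J_2=\{0\}$;
\item[(c)] $\varphi_1(ux)=\varphi_1(u)\varphi(x)$ and $\varphi_1(xu)=\varphi(x)\varphi_1(u)$;
\item[(d)] $\varphi_2(ux)=\varphi(x)\varphi_2(u)$ and $\varphi_2(xu)=\varphi_2(u)\varphi(x)$.
\end{enumerate}
\end{definition}

By restricting $\varphi_1$ and $\varphi_2$, we see that this property passes to every ideal of $R$ contained in $I$. The second notion will be used only in Section \ref{s4}.

\begin{definition}\label{d2}
Let $I$ be an ideal of $R$ and $J$ an ideal of $R'_\varphi$. We call $\varphi$ the {\em direct sum of a homomorphism and an antihomomorphism from $I$ onto $J$} if $I=I_1+I_2$ for ideals $I_1,I_2$ of $R$ such that $I_1\cap I_2=I\cap\ker\varphi$, the sets $\varphi(I_1)$ and $\varphi(I_2)$ are ideals of $R'_\varphi$ with direct sum $J$, and
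\[
\varphi(u_1x)=\varphi(u_1)\varphi(x),\qquad \varphi(u_2x)=\varphi(x)\varphi(u_2)\qquad (u_1\in I_1,\ u_2\in I_2,\ x\in R).
\]
\end{definition}

In particular, Definition \ref{d2} requires that $\varphi(I)=J$.

\section{The decomposition of splittable Jordan homomorphisms}\label{s3}

For $x,y\in R$, put
\[
\{x,y\}=\varphi(xy)-\varphi(x)\varphi(y),\qquad \langle x,y\rangle=\varphi(xy)-\varphi(y)\varphi(x).
\]
Let $V$ be the ideal of $R'_\varphi$ generated by the elements $\{x,y\}$, and $W$ the one generated by the elements $\langle x,y\rangle$. Thus $\varphi$ is multiplicative modulo $V$ and antimultiplicative modulo $W$.

\begin{definition}[{\cite[Definition 3.1]{B}}]
We say that $\varphi$ is {\em splittable} if $V\cap W=\{0\}$.
\end{definition}

The assertion about $K$ in the next theorem is Bre\v{s}ar's result.

\begin{theorem}\label{main}
Let $\varphi:R\to R'$ be a splittable Jordan homomorphism. Then $I=\varphi^{-1}(W+V)$ is an ideal of $R$ containing the commutator ideal $K$, and $\varphi$ is the sum of a homomorphism and an antihomomorphism on $I$, hence also on $K$.
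\end{theorem}

\begin{proof}
The sum $W+V$ is direct. For $u$ in the additive group $I$, let $\varphi_1(u)\in W$ and $\varphi_2(u)\in V$ be the components of $\varphi(u)$. The maps $\varphi_1,\varphi_2$ are additive and satisfy (a) and (b) of Definition \ref{d1}, with $J_1=W$ and $J_2=V$.

For $u\in I$ and $x\in R$, the definitions of $V$ and $W$ give
\begin{align*}
\varphi(ux)&\equiv\varphi(u)\varphi(x)\equiv\varphi_1(u)\varphi(x), &
\varphi(xu)&\equiv\varphi(x)\varphi(u)\equiv\varphi(x)\varphi_1(u) \pmod V,\\
\varphi(ux)&\equiv\varphi(x)\varphi(u)\equiv\varphi(x)\varphi_2(u), &
\varphi(xu)&\equiv\varphi(u)\varphi(x)\equiv\varphi_2(u)\varphi(x) \pmod W.
\end{align*}
The right-hand sides in the first line belong to $W$. So $\varphi(ux)$ and $\varphi(xu)$ lie in $W+V$, and these are their $W$-components. That is, $I$ is an ideal and (c) holds. The right-hand sides in the second line belong to $V$, which gives (d).

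Since $WV\subseteq W\cap V=\{0\}$, for $x\in I$ conditions (c) and (d) become $\varphi_1(ux)=\varphi_1(u)\varphi_1(x)$ and $\varphi_2(ux)=\varphi_2(x)\varphi_2(u)$. Thus $\varphi_1$ is a homomorphism and $\varphi_2$ is an antihomomorphism. Finally,
\begin{equation}\label{comm}
\varphi([x,y])=\langle x,y\rangle-\{y,x\}\in W+V\qquad (x,y\in R),
\end{equation}
so the ideal $I$ contains all commutators, and therefore contains $K$.
\end{proof}

\begin{remark}
The proof never uses \eqref{jordan}. The explanation is that an additive map with $V\cap W=\{0\}$ is automatically a Jordan homomorphism. Indeed, homomorphisms and antihomomorphisms satisfy \eqref{jordan}, so these equations hold both modulo $V$ and modulo $W$.
\end{remark}

\begin{remark}
By \eqref{comm} and the identity $\{y,z\}=-\{z,y\}$, we have $\varphi_1([y,z])=\langle y,z\rangle$ and $\varphi_2([y,z])=\{y,z\}$. Conditions (c) and (d) now yield
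\[
\varphi_1(x[y,z])=\varphi(x)\langle y,z\rangle,\qquad \varphi_2(x[y,z])=\{y,z\}\varphi(x).
\]
These formulas serve as the definition of the summands in \cite{B}. The two proofs therefore produce the same maps on $K$.
\end{remark}

\section{The images of the summands}\label{s4}

We keep the notation $I$, $\varphi_1$, $\varphi_2$ from Theorem \ref{main} and its proof.

\begin{proposition}
If $\varphi$ is splittable, then $\varphi_1(K)=W$ and $\varphi_2(K)=V$.
\end{proposition}

\begin{proof}
By (c), the additive subgroup $\varphi_1(K)$ of $W$ is closed under multiplication by $\varphi(R)$ on either side, so it is an ideal of $R'_\varphi$. By \eqref{comm}, it contains the generators of $W$. The same argument, with (d) in place of (c), applies to $\varphi_2(K)$ and $V$.
\end{proof}

For surjective maps the sum on $I$ is direct, as is the sum on an essential ideal obtained in \cite{B1}. The argument below is essentially that of \cite[Lemma 2.7]{B}.

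\begin{corollary}\label{direct}
If $\varphi$ is splittable and surjective, then it is the direct sum of a homomorphism and an antihomomorphism from $I$ onto $W\oplus V$.
\end{corollary}

\begin{proof}
Put $I_1=\varphi^{-1}(W)=\ker\varphi_2$ and $I_2=\varphi^{-1}(V)=\ker\varphi_1$. These are ideals of $R$ by (c) and (d), and $I_1\cap I_2=\ker\varphi\subseteq I$. Surjectivity gives $\varphi(I_1)=W$ and $\varphi(I_2)=V$. Given $u\in I$, choose $u_1\in I_1$ with $\varphi(u_1)=\varphi_1(u)$. Then $u-u_1\in I_2$, so $I=I_1+I_2$. Since $\varphi$ agrees with $\varphi_i$ on $I_i$, the two identities of Definition \ref{d2} follow from (c) and (d).
\end{proof}

According to \cite[Corollary 4.2]{B}, every Jordan automorphism of a $2$-torsion free semiprime ring is the direct sum of a homomorphism and an antihomomorphism from $K$ onto $K$, provided that $K$ is idempotent, semiprime, or generated by $[[R,R],R]$. Bre\v{s}ar asked whether this proviso can be omitted. Our final example shows that it cannot, and also that $I$ may be larger than $K$. It is modelled on \cite[Example 2.9]{B}, which goes back to an example of Kaplansky presented in \cite{BaxM}.

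\begin{example}
Let $A$ be the free unital algebra on $\xi,\eta$ over a field $F$ of characteristic not $2$. Let $C$ be its commutator ideal and $M$ the ideal generated by $\xi$ and $\eta$, so that $A=F+M$ and $C\subseteq M^2$. Let $*$ be the linear involution of $A$ fixing $\xi$ and $\eta$. It reverses monomials, so $a^*-a\in C$ for all $a\in A$. The ring
\[
R=\{(a,b)\in A\times A\mid a-b\in C\}
\]
is $2$-torsion free and has no nonzero nilpotent elements; in particular, it is semiprime. The formula $\varphi(a,b)=(a,b^*)$ defines a Jordan automorphism of $R$. It is splittable, because $V\subseteq\{0\}\times A$ and $W\subseteq A\times\{0\}$.

We claim that $K$ is contained in the additive group
\[
S=\{(p,q)\in C\times C\mid p-q\in M^3\}.
\]
If $(p,q)\in S$ and $(a,b)\in R$, then $pa-qb=(p-q)a+q(a-b)\in M^3$, and likewise $ap-bq\in M^3$. So $S$ is an ideal of $R$. It contains every commutator, since for $(a,b),(c,d)\in R$ we have
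\[
[a,c]-[b,d]=[a-b,c]+[b,c-d]\in [M^2,A]\subseteq M^3.
\]
This proves the claim.

Now put $t=[\xi,\eta]$. Then $t^*=-t$, and neither $t$ nor $2t$ lies in $M^3$. The element $(t,t)=[(\xi,\xi),(\eta,\eta)]$ belongs to $K$, but its image $(t,-t)$ is not in $S$. Hence $\varphi(K)\not\subseteq K$, and $\varphi$ is not the direct sum of a homomorphism and an antihomomorphism from $K$ onto $K$. Furthermore, $(t,0)=\langle(\xi,\xi),(\eta,\eta)\rangle$ belongs to $W$ and is fixed by $\varphi$. It therefore lies in $I$ but not in $S$, so $I\ne K$.
\end{example}

\end{document}
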